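\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
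\newcommand{\Mackey}{\mathrm{Mackey}}
\newcommand{\sub}{\mathcal{S}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\title[Equivariant spectra for Galois groups]{Universality and reconstruction for $G$-spectra and $G$-Mackey functors over Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the symmetric monoidal category of genuine $G$-spectra, for $G$ profinite, is classified by a profinite groupoid built from the perfect subgroups of $G$ and their Weyl groups. There is a version for each set of primes.

We then identify this groupoid in the main examples. The absolute Galois groups of all countable Hilbertian fields and the profinite completions of all hyperbolic orientable surface groups have one and the same category of rational spectra. Integrally, the free profinite groups of all ranks from two to $\aleph_0$ have one category of spectra, and it is also that of $\Gal(\overline{\bQ}/\bQ^{\mathrm{ab}})$. The same statements hold for Mackey functors. By contrast, a number field is determined by the integral category of spectra for its absolute Galois group.
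\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a finite group $G$, work of Th\'evenaz and Webb \cite{TW} and of Greenlees and May \cite[Appendix A]{GM} describes a rational Mackey functor as a list of representations of the Weyl groups $W_GK=N_G(K)/K$. For profinite $G$, Barnes and Sugrue \cite{BS1} replaced this list by a Weyl-$G$-sheaf over the space $\sub G$ of closed subgroups. The resulting classification of rational $G$-spectra is given in \cite{BS2}. It was made symmetric monoidal by Balchin, Barnes and Barthel \cite{BBB}.

Absolute Galois groups and \'etale fundamental groups are the chief motivation for this theory. For these groups the model is hard to use, as it involves every closed subgroup. Two questions remain. What is the category when $G$ is, say, $\Gal(\overline{\bQ}/\bQ)$? How much of $G$ does it remember? We address both questions, rationally and integrally.

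Let $\pi$ be a set of primes and let $\bZ_\pi\subseteq\bQ$ be obtained by inverting the primes outside $\pi$. Write $\Sp_{G,\pi}$ for the $\infty$-category of genuine $G$-spectra with those primes inverted. This is the rational category $\Sp_{G,\bQ}$ when $\pi$ is empty, and the integral category $\Sp_G$ when $\pi$ contains every prime. \emph{Equivalences between categories of spectra or Mackey functors are always symmetric monoidal.}

A profinite group is $\pi$-perfect if it has no quotient of order $p$ for any $p\in\pi$. The conjugacy classes of closed $\pi$-perfect subgroups of $G$ are the points of a profinite groupoid $\cW^\pi(G)$, whose automorphism groups are the Weyl groups; see Definition \ref{def:weyl}. Our first result says that this is a complete invariant.

\begin{xxthm}\label{thm:A}
For profinite groups $G$ and $H$, there is an equivalence $\Sp_{G,\pi}\simeq\Sp_{H,\pi}$ if and only if $\cW^\pi(G)\simeq\cW^\pi(H)$. In that case $\Mackey_R(G)\simeq\Mackey_R(H)$ for every commutative $\bZ_\pi$-algebra $R$.
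\end{xxthm}

A finite group is the largest automorphism group in its own Weyl groupoid, so it is determined by its category of spectra. The main result of this paper shows that large profinite groups behave very differently. Write $\widehat F_d$ for the free profinite group of rank $d$.

\begin{xxthm}\label{thm:B}
Let $G$ be one of the following:
\begin{itemize}
\item the absolute Galois group of a countable Hilbertian field;
\item $\widehat F_d$ for $2\leqslant d\leqslant\aleph_0$;
\item the profinite completion of the fundamental group of a closed orientable surface of genus at least two.
\end{itemize}
Then $\Sp_{G,\pi}\simeq\Sp_{\widehat F_2,\pi}$ if and only if $\cd_pG\leqslant1$ for all $p\in\pi$. In particular:
\begin{enumerate}
\item all of these groups have equivalent categories of rational spectra, and of rational Mackey functors;
\item there are equivalences of integral categories
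\[
\Sp_{\widehat F_2}\simeq\Sp_{\widehat F_3}\simeq\cdots\simeq\Sp_{\widehat F_{\aleph_0}}\simeq\Sp_{\Gal(\overline{\bQ}/\bQ^{\mathrm{ab}})},
\]
and likewise for Mackey functors over any commutative ring.
\end{enumerate}
\end{xxthm}

Every infinite finitely generated field is Hilbertian. So part (1) says that the rational theory for the Galois group of such a field has no arithmetic content: it can be computed from the finite two-generator groups. Shafarevich's conjecture is the assertion that $\Gal(\overline{\bQ}/\bQ^{\mathrm{ab}})\cong\widehat F_{\aleph_0}$. We neither use nor prove it, but part (2) establishes the equivalence of stable homotopy theories that it predicts.

The arithmetic lost on rationalising is all present integrally. The following is a categorical form of the Neukirch--Uchida theorem. We write $G_F$ for the absolute Galois group of $F$.

\begin{xxthm}\label{thm:C}
Number fields $F$ and $F'$ are isomorphic if and only if $\Sp_{G_F}\simeq\Sp_{G_{F'}}$.
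\end{xxthm}

This does not follow formally from the classical theorem, since Theorem \ref{thm:B} shows that $\Sp_G$ need not determine $G$.

Several ingredients come from earlier work. The splitting for finite groups in Proposition \ref{prop:finite} goes back to Dress \cite{Dress} and Araki \cite{Araki}; we include a proof in the natural form that we need. Continuity in the group is a central theme of \cite{BBB}. Theorem \ref{thm:B} is proved by a back and forth argument, in the manner of Iwasawa's characterisation of $\widehat F_{\aleph_0}$ and of the projective Fra\"iss\'e limits of Irwin and Solecki \cite{IS}. Its input, Proposition \ref{prop:realise}, is a variant of the theorem of Fehm, Legrand and Paran \cite{FLP} on automorphism groups of extensions of Hilbertian fields. We must also allow non-surjective maps and keep the subgroups perfect. Theorem \ref{thm:C} uses Neukirch's method of detecting places by Brauer groups \cite[Chapter XII]{NSW} and a theorem of Uchida \cite{Uchida}.

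\subsection{Organisation}
Section \ref{sec:basics} introduces the categories and the groupoids. Theorem \ref{thm:A} is proved in Section \ref{sec:class}. In Section \ref{sec:equiv} we give a group-theoretic condition under which two Weyl groupoids are equivalent. We check this condition in Section \ref{sec:consequences} and deduce Theorems \ref{thm:B} and \ref{thm:C}.

\section{Mackey functors and Weyl groupoids}\label{sec:basics}

We fix the set of primes $\pi$ throughout. Subgroups of profinite groups are closed and homomorphisms are continuous.

\subsection{Basic facts on profinite groups}

For $J$ profinite, let $J^\pi$ be the smallest normal subgroup such that $J/J^\pi$ is an inverse limit of finite solvable $\pi$-groups. It is characteristic and $\pi$-perfect, and it contains every $\pi$-perfect subgroup of $J$. A surjection $J\to J'$ maps $J^\pi$ onto $(J')^\pi$. The class of $\pi$-perfect groups is closed under quotients and extensions.

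Call $W$ \textbf{$\pi$-projective} if $\cd_pW\leqslant1$ for all $p\in\pi$. This means that $H^2(W,M)=0$ for each $p\in\pi$ and each finite $p$-primary module $M$. The property passes to subgroups, and free profinite groups have it; see \cite[Chapter I, \S3]{Serre}. When $\pi$ is empty, every group is both $\pi$-perfect and $\pi$-projective.

\begin{lemma}\label{lem:projective}\leavevmode
\begin{enumerate}
\item Let $E\to Q$ be a surjection of finite groups whose kernel is a solvable $\pi$-group. Any homomorphism from a $\pi$-projective group to $Q$ lifts to $E$.
\item If $G$ is $\pi$-projective and $K\leqslant G$ is $\pi$-perfect, then $W_GK$ is $\pi$-projective.
\item Each finite group $\Gamma$ admits a surjection $\widetilde\Gamma\to\Gamma$, with $\widetilde\Gamma$ $\pi$-projective, whose kernel is an inverse limit of finite solvable $\pi$-groups.
\end{enumerate}
\end{lemma}
\begin{proof}
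For (1), induction reduces us to an elementary abelian kernel, where the obstruction lies in $H^2$.

For (2), let $M$ be a finite $p$-primary $W_GK$-module with $p\in\pi$. Then $H^1(K,M)=\Hom(K,M)=0$. Hence $H^2(W_GK,M)$ injects into $H^2(N_G(K),M)=0$.

For (3), write $\Gamma=\widehat F_d/R$ and apply (2) to $\widetilde\Gamma=\widehat F_d/R^\pi$.
\end{proof}

\subsection{Mackey functors and spectra}

Let $\Fin_G$ be the category of finite continuous $G$-sets. For a finite groupoid $\cA$, let $\Fin_\cA$ be the category of functors from $\cA$ to finite sets. If $\cF$ is one of these categories, let $\cM(\cF)$ be the $\infty$-category of product-preserving functors from the $(2,1)$-category of spans in $\cF$ to connective $\bZ_\pi$-local spectra.

Day convolution makes $\cM(\cF)$ presentably symmetric monoidal. By left Kan extension, it is functorial in functors that preserve finite limits and finite coproducts. It takes filtered colimits to colimits of presentable $\infty$-categories, so
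\begin{equation}\label{eq:cont}
\cM(\Fin_G)\simeq\colim_N\cM(\Fin_{G/N}),
\end{equation}
where $N$ runs over the open normal subgroups. Using the tensor product of presentable $\infty$-categories, we have
\[
\Sp_{G,\pi}\simeq\cM(\Fin_G)\otimes\Sp,\qquad \Mackey_R(G)\simeq\cM(\Fin_G)\otimes\mathrm{Mod}_R.
\]
Here $\mathrm{Mod}_R$ is the ordinary category of modules over a commutative $\bZ_\pi$-algebra $R$. For these models and their comparison with orthogonal spectra, see Barwick \cite{Barwick}, Bachmann and Hoyois \cite[\S9]{BH}, and \cite{BBB}. We regard $\cM(\Fin_G)$ as the full subcategory of $\Sp_{G,\pi}$ generated under colimits by the spectra $\Sigma^\infty S_+$ for $S\in\Fin_G$.

The functor $S\mapsto S^K$ induces the geometric fixed point functor $\Phi^K$. For finite $G$ we use the following standard facts; see \cite[II.9]{LMS} and \cite{BaS}.
\begin{enumerate}
\item[(G1)] The $\Phi^L$ are jointly conservative. An element of the Burnside ring acts on $\Phi^LX$ through its mark at $L$.
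\item[(G2)] For $P\leqslant G$, we have $\Phi^L\ind_P^GY\simeq\bigoplus_{gP\in(G/P)^L}\Phi^{g^{-1}Lg}Y$.
\item[(G3)] For $K$ normal, $\Phi^K$ is an equivalence from the $G$-spectra with $\Phi^LX=0$ for all $L\not\geqslant K$ to the category of $G/K$-spectra. Moreover, $\Phi^{L/K}\Phi^K\simeq\Phi^L$.
\item[(G4)] (Smith's theorem.) Let $X$ be compact and let $L'$ be normal of index $p\in\pi$ in $L$. If $\Phi^{L'}X$ is $\bF_p$-acyclic, then so is $\Phi^LX$.
\end{enumerate}

\subsection{Burnside ring idempotents}

Let $G$ be finite. By Dress \cite{Dress}, see also \cite[\S3]{Boehme}, the unit of the $\bZ_\pi$-local Burnside ring is a sum of orthogonal idempotents $e^G_K$. These are indexed by the conjugacy classes of $\pi$-perfect subgroups. The mark of $e_K^G$ at $L$ is $1$ if $L^\pi$ is conjugate to $K$, and is $0$ otherwise. In particular, $e_1^G$ is supported on the solvable $\pi$-subgroups.

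For a finite groupoid $\cA$, the category $\cM(\Fin_\cA)$ is the product of the categories $\cM(\Fin_{\Aut(a)})$ over the components of $\cA$. Let $e_\cA$ be the idempotent which is $e_1^{\Aut(a)}$ on each factor, and set
\[
\cM^\pi(\cA)=e_\cA\cM(\Fin_\cA).
\]
The image of a solvable $\pi$-group is again such a group. Comparing marks gives $u^*(e_\cB)e_\cA=e_\cA$ for any functor $u\colon\cA\to\cB$, so $u^*$ descends to these localisations. Thus $\cM^\pi$ is a contravariant functor from the $(2,1)$-category of finite groupoids to presentably symmetric monoidal $\infty$-categories, and the localisation maps are natural.

A \textbf{profinite groupoid} is a pro-object in the $(2,1)$-category of finite groupoids. We extend $\cM^\pi$ to profinite groupoids by taking filtered colimits.

\subsection{Weyl groupoids}

\begin{definition}\label{def:weyl}
For $G$ finite, the \textbf{Weyl groupoid} $\cW^\pi(G)$ has the $\pi$-perfect subgroups of $G$ as objects. A morphism $K\to K'$ is a coset $gK$ with $gKg^{-1}=K'$. Taking images makes this functorial in $G$.

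For $G$ profinite, $\cW^\pi(G)$ is the profinite groupoid $\{\cW^\pi(G/N)\}_N$. We write $\cW(G)$ when $\pi$ is empty.
\end{definition}

The points of $\cW^\pi(G)$, up to isomorphism, are the conjugacy classes of $\pi$-perfect subgroups $K$ of $G$. Since $N_G(K)=\bigcap_NN_G(NK)$, the automorphism group of $K$ is
\[
\lim_N W_G(NK)=W_GK.
\]
In particular, $G$ itself is the automorphism group of the trivial subgroup. Every $\pi$-perfect subgroup $J/N$ of $G/N$ is the image of a $\pi$-perfect subgroup of $G$, namely $J^\pi$.

\section{The classification}\label{sec:class}

\subsection{Weyl groupoids determine spectra}

For $G$ finite, there is a functor $\Fin_G\to\Fin_{\cW^\pi(G)}$ which sends $S$ to $K\mapsto S^K$. It preserves finite limits and coproducts, and it commutes strictly with inflation. It therefore induces a symmetric monoidal functor
\[
\Phi\colon\cM(\Fin_G)\longrightarrow\cM^\pi(\cW^\pi(G)),
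\]
which is natural with respect to inflation.

\begin{proposition}\label{prop:finite}
For $G$ finite, $\Phi$ is an equivalence.
\end{proposition}
\begin{proof}
We first work stably. Fix a $\pi$-perfect subgroup $K$, and set $P=N_G(K)$ and $W=P/K$. A subgroup $L$ satisfies $L^\pi=K$ exactly when $K\leqslant L\leqslant P$ and $L/K$ is a solvable $\pi$-group. By (G1), $\Phi$ is thus the product, over conjugacy classes of $K$, of the composites
\[
e_K^G\Sp_{G,\pi}\xrightarrow{\ e_K^P\res\ }e_K^P\Sp_{P,\pi}\xrightarrow{\ \Phi^K\ }e_1^W\Sp_{W,\pi}.
\]
The second functor is an equivalence by (G3) and the description of these $L$.

Let $Y\in e_K^P\Sp_{P,\pi}$. In (G2), the summand for $gP$ vanishes unless $g^{-1}L^\pi g=K$. Hence $\ind_P^GY$ lies in $e_K^G\Sp_{G,\pi}$, and induction is left adjoint to the first functor. If $L^\pi=K$, then only the summand for the coset $P$ survives. So the unit of the adjunction is an equivalence. The first functor is also conservative, since every $L$ with $L^\pi=K$ lies in $P$. It is therefore an equivalence.

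It follows that $\Phi$ is fully faithful on connective objects. For $K\leqslant L\leqslant P$, the $W$-set $P/L$ is an orbit of $(G/L)^K$. So each generator of $\cM^\pi(\cW^\pi(G))$ is a retract of an object in the image. The image is closed under colimits and retracts, so it is everything.
\end{proof}

Naturality and (\ref{eq:cont}) give the profinite case.

\begin{theorem}\label{thm:model}
For any profinite group $G$, there is a symmetric monoidal equivalence
\[
\cM(\Fin_G)\simeq\cM^\pi(\cW^\pi(G)).
\]
\end{theorem}

When $\pi$ is empty, $\cM^\pi(\cA)\otimes\Sp$ is the derived category of rational representations of $\cA$. In this case the theorem is a form of the algebraic model of \cite{BS2,BBB}.

\subsection{Spectra determine Weyl groupoids}

A commutative algebra in a tensor category is \textbf{separable} if its multiplication has a bimodule section. For a finite $G$-set $S$, the spectrum $\Sigma^\infty S_+$ is such an algebra in the homotopy category; see \cite{BDS}.

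\begin{lemma}\label{lem:sep}
A separable commutative algebra $A$ in finite-dimensional $\bZ$-graded vector spaces over a field is concentrated in degree zero.
\end{lemma}
\begin{proof}
The homogeneous elements of non-zero degree generate a nilpotent ideal $I$. By separability every graded $A$-module is projective, so $A\to A/I$ splits. Hence $I$ is generated by an idempotent, and must be zero.
\end{proof}

For compact $X\in\Sp_{G,\pi}$, define
\[
\supp X=\{(K)\in\sub G/G\mid H_*(\Phi^KX;\bQ)\neq0\}.
\]

\begin{proposition}\label{prop:rational}
An equivalence $\Theta\colon\Sp_{G,\pi}\to\Sp_{H,\pi}$ induces an equivalence $\cW(G)\simeq\cW(H)$. The resulting homeomorphism $h\colon\sub G/G\to\sub H/H$ satisfies $h(\supp X)=\supp\Theta X$ for all compact $X$.
\end{proposition}
\begin{proof}
Let $\cT_G$ be the homotopy category of compact objects in $\Sp_{G,\pi}\otimes D(\bC)$. Apply Theorem \ref{thm:model} with the empty set of primes. It shows that $\cT_G$ is the filtered colimit of the categories of finite-dimensional graded complex representations of the groupoids $\cW(G/N)$.

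By Lemma \ref{lem:sep}, the separable commutative algebras at stage $N$ are the algebras of functions on objects of $\Fin_{\cW(G/N)}$. A separable algebra is given by finitely many maps and equations, and so is a morphism between two of them. Hence the category of separable commutative algebras in $\cT_G$ is opposite to $\colim_N\Fin_{\cW(G/N)}$.

The functor $\{\cA_i\}\mapsto\colim_i\Fin_{\cA_i}$ is an anti-equivalence from profinite groupoids to Galois categories, by Mathew \cite[Theorem 5.36]{Mathew}. This gives the first statement.

Open and closed subsets of $\sub G/G$ correspond to the summands of the unit of $\cT_G$. The set $\supp X$ corresponds to the smallest summand which acts as the identity on the image of $X$. This gives the second statement.
\end{proof}

The integral structure picks out the $\pi$-perfect points.

\begin{proposition}\label{prop:perfect}
A subgroup $K\leqslant G$ is $\pi$-perfect if and only if $(K)$ has a neighbourhood basis of sets $\supp A$, where $A$ is a compact separable commutative algebra in the homotopy category of $\Sp_{G,\pi}$.
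\end{proposition}
\begin{proof}
Suppose that $K$ is $\pi$-perfect. For $N$ open and normal, consider
\[
A=e^{G/N}_{NK/N}\,\Sigma^\infty(G/NK)_+.
\]
A class $(L)$ is in $\supp A$ when $NL$ is subconjugate to $NK$ and $(NL/N)^\pi$ is conjugate to $NK/N$. This happens exactly when $NL$ is conjugate to $NK$. These sets form a neighbourhood basis of $(K)$.

Now suppose that $K$ has a normal subgroup $K'$ of index $p\in\pi$. The two subgroups have different orders in some finite quotient of $G$, so $(K')\neq(K)$. It suffices to show that $(K')\notin\supp A$ implies $(K)\notin\supp A$.

The spectrum $\Phi^{K'}A$ is compact and rationally acyclic, so its mod $p$ homology has Euler characteristic zero. By Lemma \ref{lem:sep} this homology lies in degree zero, so it vanishes. Being compact, $A$ is inflated from some $G/N$, and we may assume that $N\cap K\leqslant K'$. By (G4), $\Phi^KA$ is $\bF_p$-acyclic. Its homology is finitely generated over $\bZ_\pi$, so it is rationally acyclic.
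\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $\cW^\pi(G)\simeq\cW^\pi(H)$, apply Theorem \ref{thm:model} and tensor with $\Sp$ or $\mathrm{Mod}_R$.

Conversely, Propositions \ref{prop:rational} and \ref{prop:perfect} give an equivalence $\cW(G)\simeq\cW(H)$ which matches the $\pi$-perfect points. Consider the open and closed full subgroupoids of $\cW(G)$ containing all $\pi$-perfect points. The preimages of the $\cW^\pi(G/N)$ are cofinal among these, because each $\pi$-perfect subgroup of $G/N$ lifts to one of $G$. Their inverse limit is therefore $\cW^\pi(G)$. The same holds for $H$, so $\cW^\pi(G)\simeq\cW^\pi(H)$.
\end{proof}

\section{The equivalence}\label{sec:equiv}

We now show that the following condition, together with $\pi$-projectivity, determines $\cW^\pi(G)$ for second countable $G$.

\begin{definition}\label{def:generous}
A profinite group $G$ is \textbf{generous} if the following holds for every open normal subgroup $N$ and every subgroup $P\geqslant N$. For infinitely many $n$, there is a homomorphism $\rho\colon P\to\Alt_n$ such that
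\begin{equation}\label{eq:generous}
N\longrightarrow\prod_{t\in T}\Alt_n,\qquad x\longmapsto(\rho(t^{-1}xt))_{t\in T}
\end{equation}
is surjective. Here $T$ is a left transversal of $P$ in $G$ containing the identity.
\end{definition}

The kernel of (\ref{eq:generous}) is the core of $N\cap\ker\rho$ in $G$. Surjectivity implies that the conjugates of $N\cap\ker\rho$ by the elements of $T$ are distinct. Hence its normaliser is exactly $P$.

In this section we abbreviate $\cW^\pi(G/N)$ to $\cW_N$.

\subsection{Covers}

For $W$ profinite, a map $BW\to\cA$ to a finite groupoid consists of an object $a$ and a homomorphism $W\to\Aut(a)$. All lifts and factorisations are understood up to natural isomorphism.

\begin{definition}
A functor $\cB\to\cA$ of finite groupoids is a \textbf{cover} if every map $BW\to\cA$ with $W$ $\pi$-projective lifts to $\cB$.
\end{definition}

Covers are closed under composition, and under pullback to a union of components. A functor is a cover as soon as its restriction to some union of components is one.

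For $N'\leqslant N$ and an object $J/N$ of $\cW_N$, we call $(J/N')^\pi$ the \textbf{canonical lift} of $J/N$ to $\cW_{N'}$.

\begin{lemma}\label{lem:transition}
The components of the canonical lifts cover $\cW_N$. In particular, $\cW_{N'}\to\cW_N$ is a cover.
\end{lemma}
\begin{proof}
Write the canonical lift as $K/N'$. It is characteristic in $J/N'$, and $NK=J$. Hence $N_G(K)=N_G(J)$. The map $W_GK\to W_GJ$ is thus surjective with kernel the solvable $\pi$-group $J/K$. Now apply Lemma \ref{lem:projective}(1).
\end{proof}

\subsection{Realising Weyl groups}

\begin{proposition}\label{prop:realise}
Let $G$ be generous, let $J/N$ be an object of $\cW_N$, and let $\varphi\colon\Gamma\to W_GJ$ be any homomorphism from a finite group. Then there are $N'\leqslant N$ and an object $J'/N'$ of $\cW_{N'}$ such that:
\begin{enumerate}
\item $NJ'=J$;
\item there is an isomorphism $W_GJ'\cong\Gamma$ which identifies $W_GJ'\to W_GJ$ with $\varphi$;
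\item $J'/N'$ is not conjugate to the canonical lift of $J/N$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first enlarge the Weyl group until it contains $\Gamma$, and then cut it down to $\Gamma$.

Apply Definition \ref{def:generous} to $N$ and $P=N_G(J)$, with $n\geqslant5$ so large that there is an embedding $\iota\colon\Gamma\to\Alt_n$. Let $N_1$ be the kernel of (\ref{eq:generous}), and set $J_1=J\cap\ker\rho$. Since $\rho(N)=\Alt_n$, we have
\[
NJ_1=J\quad\text{and}\quad P/J_1\cong\Alt_n\times P/J.
\]
The group $J_1/N_1$ is an extension of $J/N$ by a power of $\Alt_n$, so it is $\pi$-perfect. Let $P_1\leqslant P$ be the preimage of the subgroup $(\iota,\varphi)(\Gamma)$ of $P/J_1$. Then $P_1/J_1\cong\Gamma$, and its map to $P/J$ is $\varphi$.

Next apply Definition \ref{def:generous} to $N_1$ and $P_1$, to obtain $\rho'\colon P_1\to\Alt_m$ with $m\geqslant6$. Let $N'$ be the kernel of the corresponding map (\ref{eq:generous}), and set
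\[
P'=(\rho')^{-1}(\Alt_{m-1}),\qquad J'=J_1\cap P'.
\]
As $\rho'(N_1)=\Alt_m$, we have $N_1P'=P_1$ and $N_1J'=J_1$. This gives (1), and it shows that $P'/J'\cong P_1/J_1\cong\Gamma$. Inside $N_1/N'\cong\prod\Alt_m$ we have
\[
(J'\cap N_1)/N'=\Alt_{m-1}\times\prod_{t\neq1}\Alt_m.
\]
This group is perfect, and the quotient of $J'/N'$ by it is $J_1/N_1$. So $J'/N'$ is $\pi$-perfect.

For (2), it remains to show that $N_G(J')\leqslant P'$. Let $g$ normalise $J'$. Then $g$ normalises the product of those simple factors of $N_1/N'$ that lie in $J'/N'$. This product is $(N_1\cap\ker\rho')/N'$, so $g\in P_1$. Now $\rho'(g)$ normalises $\rho'(J'\cap N_1)=\Alt_{m-1}$, which is self-normalising in $\Alt_m$. Hence $g\in P'$.

Finally, $N/N'$ is perfect, so the canonical lift of $J/N$ is $J/N'$. This has larger order than $J'/N'$, which gives (3).
\end{proof}

\begin{lemma}\label{lem:room}
Let $G$ be generous. Let $\cU$ be a union of components of $\cW_N$ equipped with a cover $\cU\to\cA$, and let $B\Gamma\to\cA$ be a map with $\Gamma$ finite. Then, for some $N'\leqslant N$, the preimage of $\cU$ in $\cW_{N'}$ is a disjoint union $\cC\sqcup\cD$ such that:
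\begin{itemize}
\item $\cC\to\cA$ factors through a cover $\cC\to B\Gamma$;
\item $\cD\to\cA$ is a cover.
\end{itemize}
\end{lemma}
\begin{proof}
Take $\widetilde\Gamma\to\Gamma$ as in Lemma \ref{lem:projective}(3). The map $B\widetilde\Gamma\to\cA$ lifts to $\cU$. This gives an object $J/N$ and a homomorphism $\widetilde\Gamma\to W_GJ$.

Let $\Gamma_1$ be the image of $\widetilde\Gamma$ in $\Gamma\times W_GJ$. The two maps $B\Gamma_1\to\cA$, through $B\Gamma$ and through $\cU$, are isomorphic. The kernel of the surjection $\Gamma_1\to\Gamma$ is a solvable $\pi$-group, so $B\Gamma_1\to B\Gamma$ is a cover.

Apply Proposition \ref{prop:realise} to $\Gamma_1\to W_GJ$, and let $\cC\simeq B\Gamma_1$ be the component of $J'/N'$. By part (3) of that proposition, the complement $\cD$ contains the canonical lift of every object of $\cU$. So $\cD\to\cU$ is a cover by Lemma \ref{lem:transition}.
\end{proof}

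\subsection{The equivalence on Weyl groupoids}

\begin{proposition}\label{prop:extend}
Let $G$ be generous and $\pi$-projective, and let $v\colon\cB\to\cW_N$ be a cover. For all sufficiently small $N'$, the projection $\cW_{N'}\to\cW_N$ factors as a cover $\cW_{N'}\to\cB$ followed by $v$.
\end{proposition}
\begin{proof}
We claim first that the projection has some lift through $v$, once $N'$ is small enough. Call a component of $\cW_{N'}$ bad if it admits no lift. Bad components map to bad components.

If the claim fails, the bad components form an inverse system of non-empty finite sets. So there is a $\pi$-perfect $K\leqslant G$ such that the component of $N'K/N'$ is bad for every $N'\leqslant N$. By Lemma \ref{lem:projective}(2), the group $W_GK$ is $\pi$-projective. Hence $BW_GK\to\cW_N$ lifts to $\cB$. For any finite group $Q$, we have
\[
\Hom(W_GK,Q)=\colim_{N'}\Hom(W_G(N'K),Q).
\]
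So the lift, and its compatibility with $v$, descend to some $W_G(N'K)$. This is a contradiction, and the claim follows.

Let $\cB_1,\dots,\cB_s$ be the components of $\cB$. Apply Lemma \ref{lem:room} to $\cB_1\to\cW_N$, taking $\cU=\cA=\cW_N$. Apply it next to $\cB_2$, taking $\cU$ to be the groupoid $\cD$ just obtained, and continue in this way. By Lemma \ref{lem:transition}, covers remain covers when we pass to preimages at a later stage.

For all small $N'$, we thus obtain disjoint unions of components $\cC_1,\dots,\cC_s$ of $\cW_{N'}$ and covers $\cC_i\to\cB_i$ over $\cW_N$. On the remaining components, use the lift given by the claim. The resulting functor $\cW_{N'}\to\cB$ is a cover.
\end{proof}

\begin{theorem}\label{thm:universal}
Let $G$ and $H$ be second countable generous profinite groups, with $H$ $\pi$-projective. Then $\Sp_{G,\pi}\simeq\Sp_{H,\pi}$ if and only if $G$ is $\pi$-projective.
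\end{theorem}
\begin{proof}
Suppose that the categories are equivalent. By Theorem \ref{thm:A}, the automorphism group $G$ of the trivial subgroup is isomorphic to $W_HK$ for some $\pi$-perfect $K\leqslant H$. It is $\pi$-projective by Lemma \ref{lem:projective}(2).

Conversely, suppose that $G$ is $\pi$-projective. Set $N_0=G$ and $M_0=H$. The groupoids $\cW^\pi(H/M_0)$ and $\cW^\pi(G/N_0)$ are both trivial, so the first covers the second. Applying Proposition \ref{prop:extend} alternately to $G$ and to $H$ produces a sequence of covers
\[
\cdots\to\cW^\pi(G/N_2)\to\cW^\pi(H/M_1)\to\cW^\pi(G/N_1)\to\cW^\pi(H/M_0)\to\cW^\pi(G/N_0).
\]
The composite of any two consecutive functors is isomorphic to a projection. By second countability, we may choose the $N_i$ and the $M_i$ to be cofinal among the open normal subgroups.

The two alternating subsequences are then cofinal in this sequence, and they represent $\cW^\pi(G)$ and $\cW^\pi(H)$. So these profinite groupoids are equivalent, and Theorem \ref{thm:A} applies.
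\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Examples}

The first family of examples uses a standard way of realising wreath products over Hilbertian fields; compare \cite[\S13.8]{FJ}.

\begin{proposition}\label{prop:hilbertian}
The absolute Galois group of a Hilbertian field $F$ is generous.
\end{proposition}
\begin{proof}
Let $k$ be the prime field of $F$ and let $n\geqslant5$ be odd. There is a Galois extension of $k(Z)$ with group $\Alt_n$ which is regular over $k$. In characteristic zero this is Hilbert's theorem. In characteristic $p$, Brink \cite{Brink} shows that $\Alt_n$ is a Galois group over the Hilbertian field $\bF_p(Z)$, and such an extension is regular because $\Alt_n$ has no non-trivial cyclic quotient. Write the extension as the splitting field of a monic irreducible polynomial $f(Z,X)\in k[Z][X]$.

Let $E$ and $L$ be the fixed fields of $N$ and $P$, and let $b_1,\dots,b_d$ be a basis of $L$ over $F$. For $t\in T$, set
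\[
z_t=\sum_it(b_i)Z_i\in E[Z_1,\dots,Z_d].
\]
As $L/F$ is separable, the $z_t$ are linearly independent linear forms. By regularity, $\prod_tf(z_t,X)$ has Galois group $\Alt_n^d$ over $E(Z_1,\dots,Z_d)$.

Since $F$ is Hilbertian, we can specialise the $Z_i$ to elements $a_i$ of $F$ so that this polynomial remains separable and has the same Galois group over $E$; see \cite[Corollary 12.2.3 and Lemma 13.1.1]{FJ}. Put $c=\sum_ia_ib_i\in L$. The Galois group of $f(c,X)$ over $L$ embeds in $\Alt_n$, which defines $\rho\colon P\to\Alt_n$. The kernel of (\ref{eq:generous}) has as its fixed field the splitting field of $\prod_tf(t(c),X)$ over $E$. This field has degree $|\Alt_n|^d$ over $E$, so (\ref{eq:generous}) is surjective.
\end{proof}

\begin{proposition}\label{prop:free}
The groups $\widehat F_d$ for $2\leqslant d\leqslant\aleph_0$ are generous. So are the profinite completions of the closed orientable surface groups of genus at least two.
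\end{proposition}
\begin{proof}
Each finite quotient of $\widehat F_{\aleph_0}$ factors through a quotient $\widehat F_d$ with $2\leqslant d<\aleph_0$. So we may assume that $G$ is finitely generated.

Fix $N$ and $P$, and let $n\geqslant7$ satisfy $|\Alt_n|>[P:N]$. Let $\rho\colon P\to\Alt_n$ be surjective. By simplicity $\rho(N)=\Alt_n$. Suppose that (\ref{eq:generous}) is not surjective. By Hall's lemma \cite{Hall}, two of its coordinates have the same kernel. Hence the normaliser $P'$ of $N\cap\ker\rho$ strictly contains $P$. Conjugation on $N/(N\cap\ker\rho)\cong\Alt_n$ gives a homomorphism $P'\to\Aut(\Alt_n)=\Sym_n$ which extends $\rho$.

It is therefore enough to show that, for large $n$, the number of surjections $P\to\Alt_n$ exceeds
\begin{equation}\label{eq:count}
\sum_{P<P'\leqslant G}|\Hom(P',\Sym_n)|.
\end{equation}
We use Dixon's theorem \cite{Dixon}: the proportion of pairs in $\Alt_n$ that generate it tends to $1$. Below, $c$ denotes a positive constant independent of $n$.

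If $G$ is free, then $P$ is free of some rank $s\geqslant2$, and each $P'$ is free of smaller rank. So (\ref{eq:count}) is $O((n!)^{s-1})$, while there are at least $c(n!)^s$ surjections.

If $G$ is a surface group, then $P$ is one of some genus $g\geqslant2$. Every element of $\Alt_n$ is a commutator in $\Alt_n$, by \cite{Ore}. So any choice of images for the first $2g-2$ standard generators extends to $P$, and there are at least $c(n!)^{2g-2}$ surjections. This suffices when $P=G$.

Otherwise each $P'$ has genus $g'\geqslant2$ with $g-1\geqslant2(g'-1)$. In particular, $g\geqslant3$. Let $\kappa_n$ be the number of conjugacy classes of $\Sym_n$. The number of pairs in $\Sym_n$ with a given commutator is at most the sum of the orders of all centralisers, which is $n!\,\kappa_n$. Hence
\[
|\Hom(P',\Sym_n)|\leqslant(n!)^{2g'-1}\kappa_n\leqslant(n!)^g\kappa_n=o\big((n!)^{2g-2}\big).\qedhere
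\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The listed groups are second countable, and they are generous by Propositions \ref{prop:hilbertian} and \ref{prop:free}. Theorem \ref{thm:universal} with $H=\widehat F_2$ gives the first statement. Taking $\pi$ empty gives (1).

For (2), free profinite groups have cohomological dimension one. The field $\bQ^{\mathrm{ab}}$ is Hilbertian by Kuyk's theorem \cite[\S16.11]{FJ}, and its Galois group has cohomological dimension one by \cite[Chapter II, \S3.3]{Serre}. The statements about Mackey functors follow from Theorem \ref{thm:A}.
\end{proof}

\begin{remark}
These equivalences do not preserve the functor taking the underlying spectrum. For example, an equivalence $\Sp_{\widehat F_3}\simeq\Sp_{\widehat F_2}$ moves the trivial subgroup of $\widehat F_3$ to a non-trivial perfect subgroup of $\widehat F_2$ whose Weyl group is $\widehat F_3$.
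\end{remark}

\subsection{Number fields from equivariant spectra}

An equivalence $\Sp_{G_F}\simeq\Sp_{G_{F'}}$ exhibits $G_F$ as a Galois group over an algebraic extension $L$ of $F'$. This extension might be infinite, and the task is to rule that out.

Let $M\subseteq\overline\bQ$ be any subfield and let $w$ be a place of $M$. Write $M_w$ for the union of the completions at $w$ of the number fields in $M$. The group $\Br(M_w)[2]$ is a filtered colimit of groups of order at most two, so it has order at most two. We need three facts.
\begin{enumerate}
\item[(B1)] A non-zero class in $\Br(M)[2]$ is non-zero in some $\Br(M_w)$. Indeed, its sets of ramified places over the large number fields in $M$ form an inverse system of non-empty finite sets.
\item[(B2)] If $w$ is finite and $\Br(M_w)[2]\neq0$, then $M_w$ is a union of odd degree extensions of some local field. This holds because restriction multiplies the local invariant by the degree.
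\item[(B3)] The map $M^\times\to M_w^\times/2$ is surjective, by density.
\end{enumerate}

\begin{proposition}\label{prop:degree}
Let $F$ be a number field, and let $L\subseteq\Omega\subseteq\overline\bQ$ with $\Omega/L$ Galois. Suppose that $\Omega$ has no quadratic extension and that $\Gal(\Omega/L)\cong G_F$. Then $[L:\bQ]\leqslant[F:\bQ]$.
\end{proposition}
\begin{proof}
We use cohomology with coefficients in $\bF_2$, and we identify $\Gal(\Omega/L)$ with $G_F$. By assumption $H^1(G_\Omega)=0$. The field $\Omega$ contains all roots of unity of $2$-power order, so $H^2(G_\Omega)=0$ by (B1) and (B2). Hence, for $L\subseteq M\subseteq\Omega$, inflation gives
\[
H^1(\Gal(\Omega/M))=M^\times/2,\qquad H^2(\Gal(\Omega/M))=\Br(M)[2].
\]
In particular, $\Br(L)[2]=\Br(F)[2]$.

\emph{Matching places.} Let $v$ be a finite or real place of $F$. Let $M\subseteq\Omega$ be the fixed field of a decomposition group $G_{F_v}\leqslant G_F$. Then $\Br(M)[2]=H^2(G_{F_v})$ has order two. By (B1), it maps isomorphically to $\Br(M_{\tilde w})[2]$ for some place $\tilde w$ of $M$. Let $w(v)$ be the restriction of $\tilde w$ to $L$.

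Some class in $\Br(F)[2]$ is ramified at $v$, so $\Br(L_{w(v)})[2]\to\Br(M_{\tilde w})[2]$ is an isomorphism. Thus
\begin{equation}\label{eq:inv}
\inv_v(\alpha)\neq0\iff\alpha\neq0\text{ in }\Br(L_{w(v)})
\end{equation}
for all $\alpha\in\Br(L)[2]$. The functions $\inv_v$ are distinct, so the places $w(v)$ are distinct.

\emph{Places over $2$.} The cup product on $M^\times/2=H^1(G_{F_v})$ is non-degenerate, by local duality. By the choice of $\tilde w$, it factors through the surjection $M^\times/2\to M_{\tilde w}^\times/2$ of (B3). This surjection is therefore bijective, and $M_{\tilde w}^\times/2\cong F_v^\times/2$.

Suppose that $\tilde w$ lies over $2$. By (B2), for every sufficiently large local field $k\subseteq M_{\tilde w}$, the group $k^\times/2$ injects into $M_{\tilde w}^\times/2$. Hence
\[
[k:\bQ_2]+2\leqslant\dim F_v^\times/2.
\]
The right-hand side is $[F_v:\bQ_2]+2$ if $v$ lies over $2$, and is at most $2$ otherwise. So $v$ lies over $2$ and $[M_{\tilde w}:\bQ_2]\leqslant[F_v:\bQ_2]$. Summing gives
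\begin{equation}\label{eq:sum}
\sum_{v\,:\,w(v)\mid2}[L_{w(v)}:\bQ_2]\leqslant[F:\bQ].
\end{equation}

\emph{Reciprocity.} Choose $\alpha\in\Br(F)[2]$ ramified at exactly two finite places $v_1$ and $v_2$. Let $L_1\subseteq L$ be any number field so large that $\alpha$ comes from some $\alpha_1\in\Br(L_1)[2]$, and that $w(v_1)$ and $w(v_2)$ have different restrictions to $L_1$. Let $u_1$ be the restriction of $w(v_1)$. By (\ref{eq:inv}), $\alpha_1$ is ramified at $u_1$.

Suppose that some finite place $u$ of $L_1$ lies below no $w(v)$. Let $\beta\in\Br(L_1)[2]$ be ramified exactly at $u_1$ and $u$. At a place $w(v)$ over $u_1$, the classes $\beta$ and $\alpha_1$ have the same localisation. At every other $w(v)$, the class $\beta$ is trivial. By (\ref{eq:inv}), the image of $\beta$ in $\Br(L)[2]=\Br(F)[2]$ is ramified at $v_1$ and nowhere else. This contradicts reciprocity for $F$.

So each place of $L_1$ over $2$ lies below some $w(v)$. By (\ref{eq:sum}),
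\[
[L_1:\bQ]=\sum_{u\mid2}[L_{1,u}:\bQ_2]\leqslant[F:\bQ].
\]
Since $L$ is the union of such fields $L_1$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Isomorphic fields have isomorphic Galois groups. Conversely, suppose that $\Sp_{G_F}\simeq\Sp_{G_{F'}}$. By Theorem \ref{thm:A}, we have $G_F\cong W_{G_{F'}}K$ for a subgroup $K\leqslant G_{F'}$ with no quotient of prime order.

Let $\Omega$ be the fixed field of $K$, and let $L\supseteq F'$ be the fixed field of its normaliser. Then $\Omega$ is solvably closed, that is, it has no non-trivial abelian extension. Moreover, $\Gal(\Omega/L)\cong G_F$. Proposition \ref{prop:degree} gives
\[
[F':\bQ]\leqslant[L:\bQ]\leqslant[F:\bQ].
\]
By symmetry these degrees are equal, so $L=F'$ and $\Gal(\Omega/F')\cong\Gal(\overline\bQ/F)$.

Uchida's theorem \cite{Uchida} states that any isomorphism between the Galois groups of two solvably closed Galois extensions of number fields is induced by an isomorphism of the extensions. Hence $F\cong F'$.
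\end{proof}

\begin{remark}
Only the last step uses odd primes. An equivalence of the $2$-local categories already gives $[F:\bQ]=[F':\bQ]$ and a surjection $G_{F'}\to G_F$. Uchida's conjecture states that open homomorphisms of such Galois groups come from field embeddings, and a proof is announced in \cite{OAI}. Granting it, the $2$-local category determines $F$. We have not decided whether the $p$-local category does so for odd $p$.
\end{remark}

\end{document}
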